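\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{oss}[teo]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\q}{\mathfrak{q}}

\begin{document}

\begin{center}
{\large\textbf{HYPERBOLIC HYBRIDS WHOSE ONLY GEODESIC HYPERSURFACE IS THE CUTTING ONE}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent ABSTRACT: We give explicit hyperbolic manifolds, obtained by cutting an
arithmetic manifold along a connected totally geodesic hypersurface and regluing,
in which this hypersurface is the only immersed totally geodesic hypersurface of
finite volume. There are closed examples in every even dimension $n\geq4$, and
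cusped examples in every dimension divisible by $8$. In the latter dimensions we
obtain cusped manifolds with exactly $k$ such hypersurfaces, for every $k\geq1$.

\section{Introduction}

By a \emph{geodesic hypersurface} of a finite-volume hyperbolic manifold we mean
the image of a connected, complete, finite-volume manifold under a totally
geodesic immersion of codimension one. Gromov and Piatetski-Shapiro \cite{GPS}
built non-arithmetic manifolds, known as hybrids, by gluing arithmetic pieces
along such hypersurfaces. Fisher, Lafont, Miller and Stover \cite{FLMS} proved
that these hybrids contain only finitely many geodesic hypersurfaces. Finiteness
was extended to all non-arithmetic manifolds in \cite{BFMS} (see also \cite{MM}
in dimension three), and was made quantitative for hybrids in \cite{OS}.

These theorems do not say which hypersurfaces occur. Besides the cutting
hypersurface, a hybrid may contain others which are disjoint from it or
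orthogonal to it. In Section \ref{hybrid} we show that both kinds can be absent.

\begin{teo}\label{one}
Let $n\geq4$ be even. There are a closed arithmetic hyperbolic $n$-manifold
$M_0$, an embedded two-sided geodesic hypersurface $\Sigma\subset M_0$ and an
isometric involution of $\Sigma$ with the following property. If $M$ is obtained
by cutting $M_0$ along $\Sigma$ and regluing by this involution, then $\Sigma$ is
the only geodesic hypersurface of $M$.

If $8$ divides $n$, the same holds with $M_0$ and $M$ cusped. The manifold $M$ is
orientable whenever $4$ divides $n$.
\end{teo}

Bader, Fisher, Miller and Stover asked whether, for each $k\geq1$, some hyperbolic
$3$-manifold contains exactly $k$ totally geodesic surfaces. Le and Palmer
\cite{LP} answered with cusped examples arising from twist knots. Section
\ref{covers} gives cusped examples in higher dimensions.

\begin{teo}\label{many}
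For every $n\geq 8$ divisible by $8$ and every $k\geq1$, there is an orientable
cusped hyperbolic $n$-manifold with exactly $k$ geodesic hypersurfaces. They are
embedded and pairwise disjoint.
\end{teo}

The regluing is induced by a similitude of a quadratic form, a device used by Mila
\cite[Lemma 6.1]{Mila} to enlarge trace fields. The fact that hypersurfaces must
cross $\Sigma$ orthogonally is the angle rigidity of \cite{FLMS}, of which we
include a direct proof in our setting. The main work is to find $M_0$ and $\Sigma$
for which the hypersurfaces allowed by angle rigidity are so few that one
similitude destroys them all.

Our method leaves out odd dimensions, and the cusped case when $8$ does not divide
$n$. We make no claim about submanifolds of higher codimension.

\section{An arithmetic manifold with a dense wall}

We treat the cusped and the closed case together, with the following data. Here
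$\varphi=(1+\sqrt5)/2$ and $\rho=2+\varphi$.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|c|c}
 & cusped case, $8\mid n$ & closed case, $n\geq4$ even\\ \hline
$K,\ \OO$ & $\Q,\ \Z$ & $\Q(\sqrt5),\ \Z[\varphi]$\\
$p,\ \varepsilon,\ c$ & $5,\ 1,\ 2$ & $3+\varphi,\ \varphi,\ \varphi^2$\\
$\zeta,\ \delta$ & $i,\ i$ & $e^{2\pi i/5},\ \zeta-\zeta^{-1}$\\
$E$ & $E_8^{\,n/8}$ & $\mathbb{I}^{\,n/4}$ or $\mathbb{I}^{\,(n-2)/4}\oplus\Z[\zeta]$
\end{tabular}
\end{center}

In both cases $p$ is a totally positive prime of the principal ideal domain $\OO$,
and
\begin{equation}\label{basic}
p\varepsilon=c^2+\varepsilon^{-1}.
\end{equation}
In the closed case $\OO/p=\mathbb{F}_{11}$, where $\varphi\equiv8$ is a primitive
root. We then write $x'$ for the Galois conjugate of $x$. The notation $x\ll y$
means that $y-x$ is totally positive.

The lattice $E$ has rank $n$ over $\OO$ and carries a totally positive definite
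quadratic form $Q\colon E\to\OO$. We set $(x,y)=Q(x+y)-Q(x)-Q(y)$, and denote dual
lattices by $\#$. On $E_8$ the form $Q$ is half the squared length. The icosian
ring $\mathbb{I}$ is the maximal order spanned over $\Z[\varphi]$ by the binary
icosahedral group, and $Q$ is its reduced norm. On $\Z[\zeta]$ we put
$Q(x)=x\bar x$.

The lattices $E_8$ and $\mathbb{I}$ are unimodular, while
$\Z[\zeta]^\#=\delta^{-1}\Z[\zeta]$ and $\delta\bar\delta=\rho$. For each prime
$\q$ of $\OO$, the completion $E_\q$ contains two orthogonal hyperbolic planes. In
the closed case this holds because $\mathbb{I}_\q\cong M_2(\OO_\q)$, with $Q$ the
determinant.

The lattice $E$ is an $\OO[\zeta]$-module with $Q(\lambda x)=\lambda\bar\lambda
Q(x)$, and has an isometric involution $\kappa$ with
$\kappa\zeta=\zeta^{-1}\kappa$:
\begin{enumerate}
\item On $E_8$, in the standard coordinates, $\zeta$ acts by
$(x_1,x_2)\mapsto(-x_2,x_1)$ and $\kappa$ by $(x_1,x_2)\mapsto(x_2,x_1)$ on each of
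the four pairs of coordinates.
\item On $\mathbb{I}$, $\zeta$ is left multiplication by a unit of order $5$ and
trace $\varphi-1$, and $\kappa$ is conjugation by a unit of order $4$ which
inverts it.
\item On $\Z[\zeta]$, $\kappa$ is complex conjugation.
\end{enumerate}
Let $r$ be the vector $(1,1,0,\dots,0)$ in the first copy of $E_8$, or the vector
$1$ in the first copy of $\mathbb{I}$. Then $Q(r)=1$ and $\kappa r=r$.

We now define the orthogonal sum
\[
L=\OO z\oplus E,\qquad Q(z)=-p\varepsilon,\qquad V=L\otimes K .
\]
The form has signature $(n,1)$, and in the closed case its Galois conjugate is
positive definite. We identify $\Hy^n$ with a sheet of the hyperboloid in
$V\otimes\mathbb{R}$, and write $w^\perp$ also for the hyperplane of $\Hy^n$ with
normal $w$. Put
\[
u=cz+p\varepsilon r,\qquad v=u/p,\qquad y=z+cr,\qquad \Lambda=L\cap v^\perp .
\]
From \eqref{basic} we get
\[
Q(u)=p,\qquad Q(v)=1/p,\qquad Q(y)=-\varepsilon^{-1},\qquad (u,y)=0 .
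\]
Moreover $(v,L)=\OO$, $2v\notin L$ and $\Lambda=\OO y\oplus(E\cap r^\perp)$. At the
prime $p$ we have $L_p=\OO_pu\oplus\Lambda_p$, with $\Lambda_p$ unimodular. Let
\[
\VV=\{x\in v+L\ :\ Q(x)=1/p\}.
\]
The hyperplanes $x^\perp$ with $x\in\VV$ will be called \emph{walls}.

\begin{prop}\label{walls}
Distinct elements of $\VV$ define disjoint walls. The reflection in any wall
permutes the walls.
\end{prop}

\begin{proof}
Let $x_1\neq x_2$ be in $\VV$. As $2v\notin L$, they are not proportional. Put
$h=Q(x_1-x_2)\in\OO$, so that $(x_1,x_2)=2/p-h$. If the walls meet, then
$0<h<4/p$. This is impossible in the cusped case. In the closed case definiteness
gives also $0<h'<4/p'$. So $h$ has norm less than $16/11$, and is an even power of
$\varphi$. Now $h<4/p<1$ forces $h'\geq\varphi^2>4/p'$, a contradiction.

The reflection in $x_1^\perp$ is $x\mapsto x-p(x,x_1)x_1$. For $x\in\VV$ we have
$p(x,x_1)\equiv2 \pmod p$, so the image of $x$ belongs to $-\VV$.
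\end{proof}

\subsection{Hyperplanes which cross the walls}

For $w\in L^\#$ put $D(w)=4pQ(w)$. Writing $w=jz/(2p)+e$ with $j\in\OO$ and
$e\in E^\#$, we find
\begin{equation}\label{disc}
D(w)=-\varepsilon j^2+4pQ(e),\qquad D(w)\equiv(u,w)^2\pmod p ,
\end{equation}
where the congruence follows from \eqref{basic}. In the cusped case $D(w)$ is
therefore an integer congruent to $0$ or $3$ modulo $4$. In the closed case
$\rho Q(e)$ is an element of $\OO$ which is a square modulo $\rho$, and it is
divisible by $\rho$ only if $e\in E$. Since $p\equiv1\pmod\rho$, the element
$m=\rho D(w)\in\OO$ satisfies $m\equiv-\varphi\rho j^2\pmod4$ and is a square
modulo $\rho$. Explicitly, if $m=A+B\varphi$, then
\begin{align}
(A,B)&\equiv(0,0),\ (3,1),\ (0,1)\ \text{or}\ (1,2)\pmod4,\label{mod4}\\
A+3B&\equiv0,\ 1\ \text{or}\ 4\pmod5.\label{mod5}
\end{align}
Two consequences hold in both cases.
\begin{enumerate}
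\item[(D1)] $D(w)\neq1$. In the closed case this is because $m=2+\varphi$ violates
\eqref{mod4}.
\item[(D2)] If $D(w)=4$, then $w\in\pm\VV$. Indeed $e\in E$, so \eqref{disc} gives
$j=2j_1$ with $j_1\in\OO$ and $j_1^2\equiv-\varepsilon^{-1}\equiv c^2\pmod p$. Thus
$w\in\pm v+L$.
\end{enumerate}

We shall use the following classical facts \cite[\S66, 101:8, 104:3, 104:4]{OM}.
Let $W$ be a non-degenerate quadratic space over $K$ which is indefinite, and whose
conjugate is positive definite if $K\neq\Q$. Let $O'(W)$ be the group of rotations
of trivial spinor norm.
\begin{enumerate}
\item[(S1)] If $\dim W\geq4$ and $\gamma\in K$ is totally positive, then the
solutions of $Q(x)=\gamma$ in $W$ are dense among the solutions over the finite
ad\`eles.
\item[(S2)] If $\dim W\geq3$, then $O'(W)$ is dense in the restricted product of the
groups $O'(W_\q)$. The spinor norms of the rotations of $W$ are all the elements of
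$K^\times$ which are positive at the definite place, if there is one.
\end{enumerate}

We also need Eichler's transvections; compare \cite[Proposition 3.3]{GHS}. Write
$L_\q=H\oplus L_\q^0$, where $H$ is a hyperbolic plane with isotropic basis $e,f$
such that $(e,f)=1$, and $L^0_\q$ contains a second hyperbolic plane. For
$a\in L_\q^0$ put
\[
t_{e,a}(x)=x+(x,e)a-(x,a)e-Q(a)(x,e)e ,
\]
and define $t_{f,a}$ in the same way. These maps lie in $O'(V_\q)$, preserve
$L_\q$, and act trivially on $L_\q^\#/L_\q$. The group they generate has two
properties.
\begin{enumerate}
\item[(E1)] It can move any vector of $L_\q^\#$ into $H^\perp$.
\item[(E2)] It is transitive on the primitive vectors of $L_\q^\#$ with a given
value of $Q$ and a given class modulo $L_\q$.
\end{enumerate}
For (E1), identify the sum of the two planes with $M_2(\OO_\q)$. The elementary row
and column operations are transvections, and they diagonalize any matrix. For (E2),
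first move the two vectors $x_1,x_2$ into $H^\perp$. By primitivity, suitable maps
$t_{e,a}$ take them to $x_1-e$ and $x_2-e$. Then $t_{f,x_1-x_2}$ takes $x_1-e$ to
$x_2-e+\lambda f$, and $\lambda=0$ because $Q(x_1)=Q(x_2)$.

\begin{prop}\label{cross}
Let $w\in L^\#$ be primitive with $Q(w)>0$. Let $T\in\OO$ satisfy
$T\equiv(u,w)\pmod p$ and $T^2\ll D(w)$. Then $w^\perp$ crosses a wall, orthogonally
if $T=0$ and obliquely if $T\neq0$.
\end{prop}

\begin{proof}
Put $t=T/p$, so that $t\equiv(v,w)$ modulo $\OO$. We look for $x\in\VV$ with
$(x,w)=t$.

This problem has a solution at every prime $\q$. Indeed, by (E1) we may assume
$w\in H^\perp$. As $w$ is primitive, there is $x_0\in(v+L_\q)\cap H^\perp$ with
$(x_0,w)=t$. Then $Q(x_0)\equiv1/p$ modulo $\OO_\q$, and $x_0+e+\lambda f$ is a
solution for a suitable $\lambda\in\OO_\q$.

Now write $x=tw/(2Q(w))+x_1$, with $x_1$ orthogonal to $w$. The equation $Q(x)=1/p$
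becomes
\[
Q(x_1)=\frac1p\Big(1-\frac{T^2}{D(w)}\Big),
\]
and the right-hand side is totally positive. By (S1), applied to the
$n$-dimensional space $w^\perp$, there is a global solution with $x\in v+L$. The
plane spanned by $x$ and $w$ is positive definite, so the two hyperplanes cross.
They are orthogonal exactly when $t=0$.
\end{proof}

The next proposition is the reason for our choice of data.

\begin{prop}\label{dense}
Let $w\in V$ have $Q(w)>0$. Suppose that $w^\perp$ is not a wall and crosses no wall
obliquely. Then $w^\perp$ crosses some wall orthogonally, and $\mathrm{ord}_p\,Q(w)$
is even.
\end{prop}

\begin{proof}
Rescale $w$ to be primitive in $L^\#$, and put $D=D(w)$. By Proposition
\ref{cross}, no $T\neq0$ satisfies both $T\equiv(u,w)\pmod p$ and $T^2\ll D$. We
shall prove that $p$ divides $(u,w)$ and that $\mathrm{ord}_pD$ is odd. Then
$\mathrm{ord}_pQ(w)$ is even, and $T=0$ gives an orthogonal crossing. Notice that if
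$p$ divides $(u,w)$ and $\mathrm{ord}_pD$ is even, then $p^2$ divides $D$ by
\eqref{disc}.

\emph{The cusped case.} If $(u,w)\equiv\pm1\pmod5$, then $D\leq1$, against (D1). If
$(u,w)\equiv\pm2$, then $D\leq4$ and $D\equiv4\pmod5$, so $w^\perp$ is a wall by
(D2). Hence $5$ divides $(u,w)$, and $T=5$ shows that $D\leq25$. Since $25\equiv1
\pmod4$, we have $D\neq25$. So $\mathrm{ord}_5D=1$.

\emph{The closed case.} Suppose first that $p$ does not divide $(u,w)$. Multiplying
$w$ by a unit, we may assume that $(u,w)\equiv2\pmod p$, and so $D\equiv4$.
Multiplying further by powers of $-\varphi^5\equiv1$, we may assume that
$4<D\leq4\varphi^{10}$. Both $T=2$ and $T=-\varphi^2$ are congruent to $2$.

If $D\leq\varphi^4$, then $T=2$ shows that $D'\leq4$. As $\rho\equiv-1\pmod p$, the
element $m=\rho D=A+B\varphi$ satisfies
\[
4\rho<m\leq\varphi^4\rho,\qquad 0<m'\leq4\rho',\qquad A+8B\equiv7\pmod{11}.
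\]
Since $B=(m-m')/\sqrt5$, we have $5\leq B\leq11$, and each $B$ allows at most one
$A$. The solutions are
\[
(A,B)=(6,7),\ (9,8),\ (7,11).
\]
None of them satisfies \eqref{mod4}.

If $D>\varphi^4$, then $T=-\varphi^2$ shows that $D'\leq\varphi^{-4}$. Replace $w$ by
$\varphi^{-4}w$. Now $D\equiv3\pmod p$, and
\[
\varphi^{-4}\rho<m\leq4\varphi^2\rho,\qquad 0<m'\leq\varphi^4\rho',\qquad
A+8B\equiv8\pmod{11}.
\]
Here $-3\leq B\leq16$, and again each $B$ allows at most one $A$. The solutions are
\begin{gather*}
(5,-1),\ (8,0),\ (3,2),\ (6,3),\ (9,4),\ (12,5),\ (4,6),\\
(7,7),\ (10,8),\ (13,9),\ (8,11),\ (11,12),\ (14,13),\ (12,16).
\end{gather*}
Only $(8,0)$, $(12,5)$ and $(12,16)$ satisfy \eqref{mod4}, and the first two violate
\eqref{mod5}. The last one gives $D=4\varphi^2$. Then $D(w/\varphi)=4$, so $w^\perp$
is a wall by (D2). This contradiction shows that $p$ divides $(u,w)$.

Finally suppose that $D=p^2D_1$ with $m_1=\rho D_1\in\OO$. Multiplying $w$ by a unit,
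we may assume that $1<D_1\leq\varphi^2$. Then $T=p$ shows that $D_1'\leq1$. The
elements of $\OO$ with $\rho<m_1\leq\varphi^2\rho$ and $0<m_1'\leq\rho'$ are
\[
2+2\varphi,\qquad 2+3\varphi,\qquad 3+3\varphi,\qquad 3+4\varphi .
\]
As $p$ is invertible modulo $4$, the element $m_1$ is congruent to $-\varphi\rho$
times a square modulo $4$, and so satisfies \eqref{mod4}. None of the four does.
Hence $\mathrm{ord}_pD=1$.
\end{proof}

\subsection{A similitude of the wall}

Put $s=\delta r$. It is orthogonal to $r$, and $\kappa s=-s$. We have $Q(s)=1$ in the
cusped case and $Q(s)=\rho$ in the closed case. Let
\[
(\alpha;\,a,b_1,b_2)=(1+2i;\ 3,2,2)\qquad\text{or}\qquad
(\varphi+\zeta;\ \varphi^2,\varphi^{-1},\rho)
\]
respectively. In both cases
\begin{equation}\label{ids}
\alpha\bar\alpha=a^2-b_1b_2=p,\qquad b_2=\varepsilon Q(s)b_1,\qquad
(a-\alpha)\delta\in b_2\OO[\zeta].
\end{equation}
In the closed case the last relation is the identity
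$(1-\zeta)\delta=\rho\varphi^{-2}(1+\zeta)$.

The subspace $v^\perp\subset V$ is the orthogonal sum of $Ky$, $Ks$ and the
complement $W_0$ of $Kr+Ks$ in $E\otimes K$. Define a linear map $\tau$ of $v^\perp$ by
\[
\tau y=ay+b_1s,\qquad \tau s=b_2y+as,\qquad \tau x=\alpha x\quad(x\in W_0).
\]
Extend $\kappa$ to $V$ by fixing $z$, so that it fixes $y$ and $v$. Put
$\sigma=\tau\kappa$ on $v^\perp$.

\begin{prop}\label{fricke}
We have $Q\circ\sigma=pQ$, $\sigma^2=p$ and $\sigma\Lambda\subset\Lambda$.
\end{prop}

\begin{proof}
The first claim follows from \eqref{ids}. On $Ky+Ks$ the map $\sigma$ has trace $0$
and determinant $-p$, while on $W_0$ we have $\sigma^2=\alpha\bar\alpha$. This gives
the second.

Clearly $\kappa\Lambda=\Lambda$ and $\tau y\in\Lambda$. Let $x\in E\cap r^\perp$, and
write $x=ts+x_0$ with $x_0\in W_0$. In the cusped case $t=(x,s)/2$. In the closed case
$(x,\zeta r)+(x,\zeta^{-1}r)=0$, and so $t=(x,\zeta r)/\rho$. In both cases
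$b_2t\in\OO$. By \eqref{ids},
\[
\tau x=\alpha x+t\big(b_2y+(a-\alpha)\delta r\big)\in L .
\]
Therefore $\tau x\in\Lambda$.
\end{proof}

Let $\hat\sigma$ be the map of $V\otimes\mathbb{R}$ which fixes $v$ and equals
$\sigma/\sqrt p$ on $v^\perp$. It is an isometric involution. It preserves $\Hy^n$,
because $(\sigma y,y)<0$. Its determinant is $\det\kappa=(-1)^{n/2}$.

\subsection{The arithmetic group}

Put $L_2=\OO u+pL$ and $L_1=\sigma\Lambda+L_2$. Let $\Gamma$ be the group of those
$g\in O(L)$ which preserve $\Hy^n$ and satisfy
\[
(g-1)L^\#\subset L,\qquad (g-1)L\subset L_1,\qquad (g-1)L_1\subset L_2 .
\]
It has finite index in $O(L)$, and it preserves $\VV$.

\begin{prop}\label{group}
The group $\Gamma$ is torsion-free, preserves orientation, and is transitive on
$\VV$. The stabilizer $\Gamma_v$ of $v$ is normalized by $\hat\sigma$.
\end{prop}

\begin{proof}
Let $g\in\Gamma$. As $(g-1)u=p(g-1)v\in pL$, we have $(g-1)^3L\subset pL$. Hence
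$\det g=1$. If $g$ had prime order $\ell$, then $p$ would divide $(\lambda-1)^3$ for a
primitive $\ell$-th root of unity $\lambda$. So $\ell$ would be the residue
characteristic of $p$, which is $5$ or $11$. But $p$ is unramified, so
$\mathrm{ord}_p(\lambda-1)^3=3/(\ell-1)<1$, a contradiction.

Let $x\in\VV$. We first find, for every prime $\q$, an element $g_\q\in O'(V_\q)$
which satisfies the local conditions defining $\Gamma$ and sends $v$ to $x$.

If $\q\neq p$, both $v$ and $x$ lie in $L_\q$ and are primitive in $L_\q^\#$. For odd
$\q$ this holds because $(x,x)$ is a unit. For $\q=2$ it holds because otherwise
$x/2\in L^\#$ and $D(x/2)=1$, against (D1). So (E2) provides $g_\q$.

At $p$, write $px=u+px_0$ with $x_0\in L$, and put $u_1=u+px=2u+px_0$. Then
\[
Q(u_1)=4p+p(u,x_0)\in4p(1+p\OO_p),\qquad (u_1,L_p)\subset p\OO_p .
\]
The reflections in $u$ and in $u_1$ therefore preserve $L_p$ and act trivially on
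$L_p/(L_2)_p$. Let $g_p$ be the first followed by the second. It has trivial spinor
norm and sends $v$ to $x$. It acts trivially on $L_p^\#/L_p$, which is generated by $v$.

By Witt's theorem some rotation $h$ of $V$ sends $v$ to $x$. By (S2) we may correct it
by a rotation of $v^\perp$, and assume that $h\in O'(V)$. For almost all $\q$ we may
take $g_\q=h$. The elements $h^{-1}g_\q$ lie in $O'(v^\perp_\q)$, so (S2) gives
$h_1\in O'(v^\perp)$ such that $hh_1$ satisfies all the local conditions. Having
trivial spinor norm, $hh_1$ preserves $\Hy^n$. Thus $hh_1\in\Gamma$, and transitivity
follows.

It remains to consider $\Gamma_v$. The orthogonal projection $L^\#\to\Lambda^\#$ is
onto, and $L_p=\OO_pu\oplus\Lambda_p$. Hence restriction identifies $\Gamma_v$ with
the group of those $g\in O(\Lambda)$ which preserve the sheet and satisfy
\[
(g-1)\Lambda^\#\subset\Lambda,\qquad (g-1)\Lambda\subset\sigma\Lambda,\qquad
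(g-1)\sigma\Lambda\subset p\Lambda .
\]
Since $\sigma^2=p$, conjugation by $\sigma$ exchanges the last two conditions. It
preserves the first away from $p$, where $\sigma$ is an automorphism of
$\Lambda_\q$ and of $\Lambda_\q^\#$. At $p$ the first condition says nothing more,
since $\Lambda_p^\#=\Lambda_p$.
\end{proof}

\section{A hybrid with one geodesic hypersurface}\label{hybrid}

Let $M_0=\Hy^n/\Gamma$. It is an orientable arithmetic manifold. It is compact in the
closed case, where $Q$ is anisotropic, and it has cusps in the other case, where $Q$
is isotropic. By Propositions \ref{walls} and \ref{group}, the walls project to one
connected, embedded, two-sided geodesic hypersurface $\Sigma=v^\perp/\Gamma_v$, and
$\hat\sigma$ induces an isometric involution of $\Sigma$.

We cut $M_0$ along $\Sigma$ and identify the two copies of $\Sigma$ by this
involution. The result is a connected complete hyperbolic manifold $M$ of the same
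volume, which is compact exactly when $M_0$ is. If $4$ divides $n$, then $\hat\sigma$
preserves orientation, and so $M$ is orientable. The next proposition completes the
proof of Theorem \ref{one}.

\begin{prop}\label{unique}
The only geodesic hypersurface of $M$ is $\Sigma$.
\end{prop}

\begin{proof}
Suppose that $N\to M$ is a geodesic hypersurface other than $\Sigma$. Cut $N$ along
the preimage of $\Sigma$. Each of the resulting \emph{pieces} is immersed in the
manifold obtained by cutting $M_0$. It therefore lifts to a convex set
$P=\mathcal{C}\cap w^\perp$, where $\mathcal{C}$ is the closure of a component of the
complement of the walls, and $w^\perp$ is not a wall. The stabilizer $\Delta<\Gamma$
of $P$ acts on $P$ with finite covolume. The boundary components of $P/\Delta$ have
finite volume as well. This is clear in the closed case, and in the cusped case it is
\cite[Lemma 3.1]{FLMS}, which applies because $\dim N\geq3$.

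\emph{Step 1: $w$ can be chosen in $V$.} If $P$ has no boundary, the limit set of
$\Delta$ is the whole sphere at infinity of $w^\perp$. Otherwise $P$ has at least two
boundary components, since a half-space has no quotient of finite volume. The limit
set then contains the spheres at infinity of both. In either case it spans the linear
hyperplane $w^\perp$.

A subgroup $\Delta_0<\Delta$ of index at most two fixes $w$. Any vector fixed by
$\Delta_0$ is orthogonal to the attracting points of its loxodromic elements, which
are dense in the limit set. So the fixed space of $\Delta_0$ is the line
$\mathbb{R}w$. This space is defined over $K$.

\emph{Step 2: the pieces meet $\Sigma$ orthogonally.} Consider two pieces which are
adjacent across $\Sigma$, possibly equal. Lift them to opposite sides of the wall
$v^\perp$, so that the gluing between them is $\hat\sigma$. Their normals
$w,w_1\in V$ satisfy $\hat\sigma w\in\mathbb{R}w_1$. Write $w=\lambda v+w_0$, with
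$\lambda\in K$ and $0\neq w_0\in v^\perp$. Then
\[
\hat\sigma w=\lambda v+\sigma w_0/\sqrt p .
\]
Since $\sqrt p\notin K$, this vector is proportional to a vector of $V$ only if
$\lambda=0$. Hence $w$ is orthogonal to $v$, and we may take $w_1=\sigma w$.

\emph{Step 3: the hyperplane of a piece crosses no wall obliquely.} The walls divide
$w^\perp$ into regions, one of which is $P$. By Step 2, all the walls which bound $P$
are orthogonal to $w^\perp$. The reflection in one of them preserves $w^\perp$, and
it permutes the walls by Proposition \ref{walls}. So the region on the other side is
again bounded only by orthogonal walls. By induction this holds for every region.

\emph{Step 4: conclusion.} By Step 3 and Proposition \ref{dense}, the normal $w$ of
every piece has $\mathrm{ord}_pQ(w)$ even, and $w^\perp$ crosses some wall. In
particular every piece has non-empty boundary. Choose two adjacent pieces. By Step 2
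their normals can be taken to be $w$ and $\sigma w$. But $Q(\sigma w)=pQ(w)$, so the
two valuations have opposite parity. This is a contradiction.
\end{proof}

\begin{oss}
The manifold $M$ is not arithmetic, since an arithmetic manifold with one geodesic
hypersurface has infinitely many. The parity of $n$ is essential to the construction:
comparing determinants shows that a form of odd rank has no similitude whose
multiplier is a non-square.
\end{oss}

\section{Covers with $k$ geodesic hypersurfaces}\label{covers}

By Proposition \ref{unique}, the geodesic hypersurfaces of a finite cover of $M$ are
the components of the preimage of $\Sigma$. They are embedded and pairwise disjoint.
Theorem \ref{many} thus follows from the cusped case of Theorem \ref{one} and the next
proposition.

\begin{prop}
For every $k\geq2$ there are connected finite covers of $M$, of arbitrarily large
degree, in which the preimage of $\Sigma$ has exactly $k$ components.
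\end{prop}

\begin{proof}
The holonomy group $G$ of $M$ can be chosen inside the group generated by $\Gamma$ and
$\hat\sigma$, in such a way that $\pi_1(\Sigma)$ corresponds to $\Gamma_v$. With
respect to a basis of $L$, the elements of $G$ have entries in
$R=\OO[\sqrt p,\,1/(10p)]$. As $G$ is a lattice, it is Zariski dense in
$SO(n,1)$ or $O(n,1)$. So there is $g\in G$ such that $v$ and $gv$ span a
non-degenerate plane.

Choose a large rational prime $\ell\equiv1\pmod{k-1}$ which splits completely in
$K(\sqrt p)$. There are infinitely many, by Chebotarev's theorem. Reduction along a
homomorphism $R\to\mathbb{F}_\ell$ gives an action of $G$ on a non-degenerate
quadratic space $\bar V$ of dimension $n+1$, in which $v$ and $gv$ still span a
non-degenerate plane. Let $X$ be the set of non-zero isotropic vectors of $\bar V$.

By (S2), the image of $\Gamma_v$ contains the group of rotations of trivial spinor norm
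of $v^\perp\subset\bar V$. Since $n\geq4$, this group is transitive on the non-zero
vectors of $v^\perp$ with any given value of $Q$. So the orbits of $\Gamma_v$ on $X$
are the level sets of $x\mapsto(x,v)$, one for each element of $\mathbb{F}_\ell$. In
the same way, the orbits of $g\Gamma_vg^{-1}$ are the level sets of $x\mapsto(x,gv)$.

The orthogonal complement of $v$ and $gv$ is non-degenerate of dimension at least
three, so it represents every value by a non-zero vector. Hence every level set of the
first kind meets every level set of the second kind in $X$. It follows that $G$ is
transitive on $X$.

Let $J<\mathbb{F}_\ell^\times$ be the subgroup of index $k-1$. The transitive $G$-set
$X/J$ defines a connected cover of $M$, whose degree tends to infinity with $\ell$.
The components of the preimage of $\Sigma$ correspond to the orbits of $\Gamma_v$ on
$X/J$. These are indexed by $\{0\}\cup\mathbb{F}_\ell^\times/J$, so there are exactly
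$k$ of them.
\end{proof}

\end{document}
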